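\documentclass[preprint]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newdefinition{rmk}{Remark}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\begin{frontmatter}

\title{Harmonic approximation of H\"older-like classes on an arc in $\R^3$ by means of the Dirichlet problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Alexeeva--Shirokov theorem on approximation of H\"older-like functions on a chord-arc curve in $\R^3$ by functions harmonic in shrinking neighborhoods of the curve. The approximating function solves a Dirichlet problem, and the error is estimated by one application of the mean value inequality. The proof applies to every modulus of continuity and every porous compact set in $\R^d$.
\end{abstract}

\begin{keyword}
Constructive description\sep H\"older classes\sep Harmonic functions\sep Chord-arc curves\sep Porous sets
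\MSC[2010] 41A30\sep 41A27\sep 31B05
\end{keyword}

\end{frontmatter}

\section{Introduction}

The theorems of D.~Jackson and S.~N.~Bernstein show that the smoothness of a periodic function can be read from the rate of its approximation by trigonometric polynomials. For algebraic polynomials on a segment and on plane sets, the corresponding theory was built by V.~K.~Dzyadyk and his successors (see \cite{DS}). V.~V.~Andrievskii \cite{An86,An88} described classes of functions on plane continua by means of harmonic polynomials; for his work on harmonic approximation in higher dimensions, see \cite{An93}.

The plane theory relies on conformal mappings, which are not available for a curve in space. T.~A.~Alexeeva and N.~A.~Shirokov \cite{AS} found a description of a different kind for a chord-arc curve $L\subset\R^3$ and a modulus of continuity $\omega$ subject to two integral conditions. A function belongs to $H^\omega(L)$ exactly when, for each $\delta>0$, it can be approximated with error $O(\omega(\delta))$ by a function that is harmonic in the $\delta$-neighborhood of $L$ and has gradient $O(\omega(\delta)/\delta)$ there. They construct a pseudoharmonic extension, represent it as a Newtonian potential, replace the charge near $L$ by compensating charges, and estimate the resulting integrals scale by scale.

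D.~A.~Pavlov \cite{P20,P21} carried the theorem over to compact subsets of chord-arc curves and to their multidimensional analogs. G.~Rozenblum and N.~A.~Shirokov \cite{RS23,RS26} treated second order elliptic equations and Ahlfors regular sets of codimension two, using representations by Green functions. The work closest to ours is that of N.~A.~Shirokov and A.~V.~Vasin \cite{SV}, who proved the theorem for all porous compact sets in $\R^d$, $d\ge3$, and removed the integral conditions on $\omega$. Their proof follows Vitushkin's scheme. A regularized Whitney extension is split by a partition of unity, the localized potentials are expanded in Taylor series about poles lying off the set, and the remainders are summed with the help of a bound for the Assouad dimension.

In the present paper we prove the theorem of \cite{AS}, in the generality of \cite{SV}, without any such decomposition. We replace the given function by a Lipschitz one and solve the Dirichlet problem with these data in a neighborhood of $L$ of width comparable with $\delta$. The complement of that neighborhood fills a fixed portion of every ball of radius $C\delta$. The mean value inequality, applied at a point where the error is largest, then bounds the error. No smooth extension, potential, or summation over scales is needed. Unlike the earlier constructions, ours does not express the approximating function as an explicit potential.

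The ingredients are classical. Approximation by solutions of Dirichlet problems in shrinking neighborhoods of a compact set goes back at least to M.~V.~Keldysh \cite{K}. Averaging a truncated solution that vanishes on a portion of a ball is the simplest case of the growth lemma of elliptic theory (see E.~M.~Landis \cite{La}). The Lipschitz function is given by the familiar infimum formula used by E.~J.~McShane \cite{Mc}. Our contribution is the observation that these three devices suffice for the theorem.

Section~2 opens with the notation and the statements. Two auxiliary results, Theorems~3 and~4, are proved in Subsections~2.1 and~2.2, and the main result, Theorem~1, is deduced from them in Subsection~2.3. For completeness, Subsection~2.4 gives a short version of the proof of the sharpness theorem of \cite{AS}.

\section{Main results}

We write $\|M_1M_2\|$ for the distance between points $M_1,M_2\in\R^d$, $B_r(M)$ for the open ball of radius $r$ centered at $M$, and $m_d$ for the Lebesgue measure. For a nonempty compact set $K$, let $\Omega_\delta(K)=\{M:\dist(M,K)<\delta\}$. A non-closed Jordan curve $L\subset\R^3$ is a \emph{chord-arc curve} with constant $C_0\ge1$ if, for all $M_1,M_2\in L$, the subarc joining $M_1$ and $M_2$ has length at most $C_0\|M_1M_2\|$.

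A \emph{modulus of continuity} is a continuous, nondecreasing, subadditive function $\omega\not\equiv0$ on $[0,\infty)$ with $\omega(0)=0$. Since $t\le\lceil t/\delta\rceil\,\delta$, it satisfies
\begin{equation}\label{om}
\omega(t)\le\Bigl(1+\frac t\delta\Bigr)\omega(\delta),\qquad t\ge0,\ \delta>0.
\end{equation}
The class $H^\omega(L)$ consists of the complex-valued functions $f$ on $L$ such that $|f(M_1)-f(M_2)|\le C_f\,\omega(\|M_1M_2\|)$ for some constant $C_f$ and all $M_1,M_2\in L$. In \cite{AS} it is also assumed that
\begin{equation}\label{dini}
\int_0^x\frac{\omega(t)}{t}\,dt\le C'\omega(x),\qquad
x\int_x^\infty\frac{\omega(t)}{t^2}\,dt\le C''\omega(x).
\end{equation}
The main result does not require these conditions.

\begin{thm}\label{t1}
Let $L\subset\R^3$ be a bounded non-closed chord-arc curve with constant $C_0$, let $\omega$ be any modulus of continuity, and let $f\in H^\omega(L)$. For every $\delta>0$ there is a function $\upsilon_\delta$ harmonic in $\Omega_\delta(L)$ such that
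\begin{align}
|\upsilon_\delta(M)-f(M)|&\le C_1\,\omega(\delta), && M\in L,\label{appr}\\
|\nabla\upsilon_\delta(M)|&\le C_2\,\frac{\omega(\delta)}{\delta}, && M\in\Omega_\delta(L).\label{grad}
\end{align}
The constants $C_1$ and $C_2$ depend only on $C_f$ and $C_0$.
\end{thm}

This contains Theorem~1 of \cite{AS}, where \eqref{grad} is stated on $\Omega_\delta(L)\setminus\Omega_{\delta/2}(L)$. As noted there, the converse is immediate. Suppose that \eqref{appr} and \eqref{grad} hold for all $\delta$. Given distinct $M_1,M_2\in L$, take $\delta=2\|M_1M_2\|$. The segment $[M_1,M_2]$ lies in $\Omega_\delta(L)$, so
\[
|f(M_1)-f(M_2)|\le(2C_1+C_2/2)\,\omega(\delta)\le(4C_1+C_2)\,\omega(\|M_1M_2\|).
\]
Thus \eqref{appr} and \eqref{grad} describe the class $H^\omega(L)$. The next statement, which is Theorem~2 of \cite{AS}, says that the neighborhoods cannot be made essentially wider.

\begin{thm}\label{t2}
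Let $\omega$ satisfy the first condition in \eqref{dini}, and let $\delta_k,\ell_k$ be positive numbers with $\delta_k\to0$, $\ell_k\to\infty$. On the segment $I=\{(x,0,0):|x|\le1\}$ define $f_0(x,0,0)=\omega(|x|)$. Then $f_0\in H^\omega(I)$, but there are no constants $C_1',C_2'$ and functions $V_k$ harmonic in $\Omega_{\ell_k\delta_k}(I)$ such that, for all $k$,
\[
|V_k-f_0|\le C_1'\,\omega(\delta_k)\ \text{ on } I,\qquad
|\nabla V_k|\le C_2'\,\frac{\omega(\delta_k)}{\delta_k}\ \text{ in }\Omega_{\ell_k\delta_k}(I).
\]
\end{thm}

Only one geometric property of $L$ enters the proof of Theorem~1. We call a nonempty compact set $K\subset\R^d$ \emph{porous} with constant $a\ge1$ if, for all $M\in\R^d$ and $r>0$, there is a point $P$ with
\begin{equation}\label{por}
\|MP\|\le ar,\qquad \dist(P,K)\ge r.
\end{equation}
Up to the value of the constant, this is the usual requirement that every ball contain a ball of comparable radius disjoint from $K$.

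\begin{thm}\label{t3}
Let $K\subset\R^d$, $d\ge2$, be porous with constant $a$, and put $N=3a+1$. Let $F:\R^d\to\R$ be Lipschitz with constant $\lambda$. For every $\delta>0$ there is a function $u$ harmonic in $\Omega_\delta(K)$ such that
\begin{equation}\label{lip}
|u-F|\le N^{d+1}\lambda\delta,\qquad |\nabla u|\le d\,(N^{d+1}+1)\lambda\qquad\text{in }\Omega_\delta(K).
\end{equation}
\end{thm}

\begin{thm}\label{t4}
A bounded non-closed chord-arc curve $L\subset\R^3$ with constant $C_0$ is porous with constant $a=5\sqrt{C_0}$.
\end{thm}

We use three textbook facts about real-valued functions.
\begin{itemize}
\item[(A)] \emph{The exterior ball criterion} \cite[Ch.~11]{ABR}. Let $G$ be a bounded open set, not necessarily connected, and suppose that each point of $\partial G$ lies on the boundary of a ball disjoint from $G$. Then every continuous function on $\partial G$ extends to a function continuous on $\overline G$ and harmonic in $G$.
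\item[(B)] \emph{The mean value inequality} \cite[Ch.~3]{AG}. Let $w$ be continuous on the closure of a ball $B$ and subharmonic in $B$; that is, at each point of $B$ it does not exceed its means over all sufficiently small spheres centered at that point. Then the value of $w$ at the center of $B$ does not exceed its mean over $B$.
\item[(C)] \emph{The gradient estimate} \cite[\S2.7]{GT}. If $h$ is harmonic in $B_r(M)\subset\R^d$ and $|h|\le b$ there, then $|\nabla h(M)|\le d\,b/r$.
\end{itemize}

\subsection{Proof of Theorem~3}

We first choose a neighborhood of $K$ in which the Dirichlet problem is solvable. Put
\[
E=\{P:\dist(P,K)\ge3\delta\},\qquad G=\{M:\dist(M,E)>\delta\}.
\]
The set $G$ is open, and $\Omega_{2\delta}(K)\subset G\subset\Omega_{3\delta}(K)$. The balls $B_\delta(P)$, $P\in E$, are disjoint from $G$. Each point of $\partial G$ is at distance exactly $\delta$ from the closed set $E$, so it lies on the boundary of one of these balls. By (A), there is a continuous function $u$ on $\R^d$ that is harmonic in $G$ and equal to $F$ outside $G$.

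The function $|u-F|$ is continuous and has compact support, so it attains its maximum $\mu$ at some point $M_0$. Changing the signs of both $u$ and $F$ if necessary, we may assume that $u(M_0)-F(M_0)=\mu$. Let
\[
B=B_{N\delta}(M_0),\qquad w(M)=\max\bigl\{u(M)-F(M_0)-N\lambda\delta,\ 0\bigr\}.
\]
On $B$ we have $F\le F(M_0)+N\lambda\delta$, and hence $w\le\max\{u-F,0\}$. Therefore
\begin{equation}\label{w}
0\le w\le\mu\ \text{ on } B,\qquad w=0\ \text{ on } B\setminus G.
\end{equation}
The function $w$ is subharmonic in $B$. Indeed, a point of $B$ where $w>0$ belongs to $G$, so $w$ is harmonic near it. At a point where $w=0$, the required inequality holds because $w\ge0$.

By \eqref{por} with $r=3\delta$, there is a point $P\in E$ with $\|M_0P\|\le3a\delta=(N-1)\delta$. Thus $B_\delta(P)\subset B\setminus G$, and $w$ vanishes on a part of $B$ of measure at least $N^{-d}m_d(B)$. Now (B) and \eqref{w} give
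\begin{equation}\label{key}
\mu-N\lambda\delta\le w(M_0)\le\frac1{m_d(B)}\int_Bw\,dm_d\le(1-N^{-d})\,\mu .
\end{equation}
Hence $\mu\le N^{d+1}\lambda\delta$, which is the first inequality in \eqref{lip}.

If $M\in\Omega_\delta(K)$, then $B_\delta(M)\subset G$, and $|u-F(M)|\le\mu+\lambda\delta$ in this ball. Applying (C) to $u-F(M)$, we obtain the second inequality in \eqref{lip}. \qed

\subsection{Proof of Theorem~4}

Suppose that \eqref{por} fails for some $M$ and $r$. Then $B_{ar}(M)\subset\Omega_r(L)$. Let $\gamma$ be the subarc of $L$ between its first and last points in the closed ball $\overline B_{(a+1)r}(M)$. Every point of $B_{ar}(M)$ is at distance less than $r$ from $\gamma$, and the length of $\gamma$ is at most $2C_0(a+1)r$. Cut $\gamma$ into at most $C_0(a+1)+1$ arcs of length at most $2r$. The balls of radius $2r$ centered at the midpoints of these arcs cover $B_{ar}(M)$. Comparing volumes, we get
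\[
a^3\le8\bigl(C_0(a+1)+1\bigr)\le24\,C_0\,a,
\]
which contradicts $a^2=25\,C_0$. \qed

\subsection{Proof of Theorem~1}

By treating the real and imaginary parts separately, which at most doubles the constants, we may assume that $f$ is real. Fix $\delta>0$ and put
\[
\lambda=C_f\,\frac{\omega(\delta)}{\delta},\qquad
F(M)=\inf_{P\in L}\bigl(f(P)+\lambda\|MP\|\bigr),\quad M\in\R^3 .
\]
The function $F$ is finite, and it is Lipschitz with constant $\lambda$ as an infimum of such functions. For $M,P\in L$, inequality \eqref{om} gives $f(M)-f(P)\le\lambda\delta+\lambda\|MP\|$. Therefore
\begin{equation}\label{env}
f(M)-\lambda\delta\le F(M)\le f(M),\qquad M\in L .
\end{equation}
By Theorem~4, we may apply Theorem~3 with $K=L$, $d=3$, and $N=15\sqrt{C_0}+1$. Let $\upsilon_\delta$ be the resulting function $u$. Since $\lambda\delta=C_f\,\omega(\delta)$, estimates \eqref{lip} and \eqref{env} yield \eqref{appr} and \eqref{grad} with $C_1=(N^4+1)C_f$ and $C_2=3C_1$. \qed

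\begin{rmk}
The curve was used only through Theorem~4. The same lines therefore prove Theorem~1 for every porous compact set in $\R^d$, $d\ge2$, with constants depending on $C_f$, $a$, and $d$. For $d\ge3$ this is the direct part of the main theorem of \cite{SV}.
\end{rmk}

\begin{rmk}
The modulus $\omega$ was used only through \eqref{om}. If subadditivity is not included in the definition of a modulus of continuity, the second condition in \eqref{dini} replaces it: for $t\ge\delta$ it gives $\omega(t)/t\le\int_\delta^\infty\omega(s)s^{-2}ds\le C''\omega(\delta)/\delta$. So \eqref{om} holds with the extra factor $\max\{1,C''\}$, which changes only the constants in Theorem~1.
\end{rmk}

\subsection{Proof of Theorem~2}

We follow the second difference argument of \cite{AS}. The inclusion $f_0\in H^\omega(I)$ follows from the monotonicity and subadditivity of $\omega$. Suppose that the functions $V_k$ exist; passing to real parts, we may take them real. Applying (C) to $\partial V_k/\partial x$ in balls of radius $\ell_k\delta_k$ centered on $I$, we find that
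\[
\Bigl|\frac{\partial^2V_k}{\partial x^2}\Bigr|\le\frac{3C_2'\,\omega(\delta_k)}{\ell_k\delta_k^2}\quad\text{on } I .
\]
Fix $t>1$ and let $k$ be so large that $t\delta_k\le1$. The symmetric second difference of $f_0$ at the origin with step $t\delta_k$ equals $2\omega(t\delta_k)$. Comparing it with that of $V_k$, we obtain
\[
2\omega(t\delta_k)\le\Bigl(4C_1'+\frac{3C_2't^2}{\ell_k}\Bigr)\omega(\delta_k).
\]
On the other hand, by \eqref{dini},
\[
\omega(\delta_k)\log t\le\int_{\delta_k}^{t\delta_k}\frac{\omega(s)}{s}\,ds\le C'\omega(t\delta_k).
\]
Combining the last two inequalities, dividing by $\omega(\delta_k)$, and letting $k\to\infty$, we get $\log t\le2C'C_1'$. This is impossible, since $t$ is arbitrary. \qed

\end{document}
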